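# The Fuglede–Gabor problem for convex polytopes, planar convex domains, and the ball

Claude

*Autonomous unpublished manuscript*

## Introduction

Write $e(u)=e^{2\pi iu}$. For a convex body $K\subset\mathbb R^d$ and $\lambda=(t,\xi)\in\mathbb R^{2d}$, put
$$g_\lambda(x)=e(\xi\cdot x)\,\chi_K(x-t).$$
Call $\Lambda\subset\mathbb R^{2d}$ a *basis set* if $\{g_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\mathbb R^d)$. No structure is assumed on $\Lambda$.

The Fuglede–Gabor problem asks whether the existence of a basis set forces $K$ to tile by translations and to be spectral; see [LW], [LaM] and [IM, §4]. This is easy when $\Lambda$ is a product set. In general the supports of the $g_\lambda$ can partially overlap, even for a square [GLW], so the solution of Fuglede's conjecture for convex bodies [IKT, GL, LeM] does not apply.

The best previous results I know for $d\ge2$ and arbitrary $\Lambda$ are these.

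- Chung and Lai [CL] excluded non-symmetric convex polytopes.
- Iosevich and Mayeli [IM] excluded symmetric bodies with smooth boundary and everywhere positive curvature, provided $d\not\equiv1\pmod4$.

These results do not cover symmetric polytopes such as the octagon, general planar convex domains, or the ball in $\mathbb R^5$. For lattices and for dimension one, see [LaM, AAK, Li].

**Theorem.** *Let $K\subset\mathbb R^d$, $d\ge2$, be a convex body of one of the following kinds:*

1. *a polytope, in any dimension;*
2. *an arbitrary planar convex body;*
3. *a strictly convex body with $C^\infty$ boundary, in any dimension.*

*Then $K$ has a basis set if and only if $K$ tiles $\mathbb R^d$ by translations. In that case $K$ is also spectral.*

So in the plane only parallelograms and centrally symmetric hexagons have basis sets, and the ball has none in any dimension $d\ge2$. Convex bodies in $d\ge3$ outside classes 1 and 3 are not treated here.

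We use the **Venkov–McMullen theorem** [V, M]. A convex body tiles by translations if and only if it is a centrally symmetric polytope with centrally symmetric facets whose projection along each ridge (face of codimension two) is a parallelogram or a hexagon. It then tiles by a lattice $\Gamma$. In that case $\Gamma^*$ is a spectrum and $\Gamma\times\Gamma^*$ is a basis set. It therefore remains to prove that a basis set forces tiling.

**Method.** The key idea comes from Iosevich, Katz and Tao [IKT]. Far out in a normal direction, the Fourier transform of a convex set has two main terms, one from each of two opposite faces. Orthogonality makes them cancel, which imposes lattice-like constraints.

We apply this idea to the varying sets $K\cap(K+t)$. This introduces a quadratic phase $t\cdot\xi$, which we remove by recurrence. For polytopes we combine the two-term relation with a first-moment identity. The use of weak limits follows [GL]. The autocorrelation measure and the final count around a ridge are modelled on [LeM].

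## 1. Notation and compactness

Assume $0\in\operatorname{int}K$. Let $h$ be the support function, $F(n)$ the face with outer normal $n$, and $w(n)=h(n)+h(-n)$. Write $\lambda=(t_\lambda,\xi_\lambda)$, and write $\xi_E$ for the orthogonal projection of $\xi$ on a subspace $E$. Put
$$\mathcal Cf(\lambda)=\langle f,g_\lambda\rangle,\qquad P_t=K\cap(K+t),\qquad V(t,\xi)=\mathcal C\chi_K(t,\xi)=\widehat{\chi_{P_t}}(\xi).$$
Orthogonality means that $V(\mu-\lambda)=0$ for distinct $\lambda,\mu\in\Lambda$.

Let $X$ be the set of all basis sets, and assume from now on that $X\ne\emptyset$. It is invariant under translations of $\mathbb R^{2d}$. Since $V$ is continuous and $V(0)\neq0$, its members are uniformly separated.

The space $X$ is compact and metrizable in the topology of local convergence. Indeed, orthogonality passes to limits. For $f\in C_c^\infty$, the function $\mathcal Cf$ vanishes for large $t$ and is bounded by $(|\hat f|*|\widehat{\chi_K}|)(\xi)$. The suprema of this bound over lattice unit cubes are square summable. Hence Parseval's identity passes to limits too.

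## 2. The two-term principle and smooth bodies

Fix a minimal nonempty closed set $X_0\subset X$ invariant under the shifts $\Lambda\mapsto\Lambda+(0,\zeta)$. We use two standard facts.

**(R1)** For $\Lambda\in X_0$ and any neighbourhood of $\Lambda$, the set of $\zeta$ for which $\Lambda+(0,\zeta)$ lies in that neighbourhood is relatively dense. In particular, each $\mu\in\Lambda$ has *companions* $\mu'\in\Lambda$, with $\xi_{\mu'}\ne\xi_\mu$ and $t_{\mu'}$ arbitrarily close to $t_\mu$.

**(R2)** Given countably many unit vectors, there is a $\Lambda\in X_0$ such that for each such vector $n$ we have $\Lambda+(0,R_jn)\to\Lambda$ for some $R_j\to\infty$. This is Poincaré recurrence for an invariant probability measure on $X_0$.

Let $q(t,\xi)=t\cdot\xi$. For $\tau\in\mathbb R^d$ and an open set $\mathcal O\subset\mathbb R^{2d}$, call $(\tau,\mathcal O)$ *admissible for $\Lambda$* if there are $\beta\in\mathbb C$ and vectors $\zeta_j$ with $|\zeta_j|\to\infty$ such that:

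- $\Lambda+(0,\zeta_j)\to\Lambda$ and $\mathcal O+(0,\zeta_j)=\mathcal O$;
- whenever $V(z_j)=0$ and $z_j-(0,\zeta_j)\to(t,\eta)\in\mathcal O$, we have $e(\eta\cdot\tau-q(z_j))\to\beta$.

**Lemma 1.** *If $(\tau,\mathcal O)$ is admissible, $\lambda,\mu,\mu'\in\Lambda$, and $\mu-\lambda,\ \mu'-\lambda\in\mathcal O$, then*
$$e\big((\xi_\mu-\xi_{\mu'})\cdot\tau\big)=e\big(q(\mu-\lambda)-q(\mu'-\lambda)\big).$$

The point is that the right side does not depend on $\tau$.

*Proof.* Let $c$ be the left side. The function $\psi(z)=e(q(\mu-z)-q(\mu'-z))$ is a constant times a continuous character. Let
$$A=\{\nu\in\Lambda:\ \mu-\nu,\ \mu'-\nu\in\mathcal O\}.$$
For $\nu\in A$ choose $\nu_j\in\Lambda$ with $\nu_j+(0,\zeta_j)\to\nu$. Then $\nu_j\in A$ for large $j$. Admissibility, applied to $\mu-\nu_j$ and $\mu'-\nu_j$, gives $\psi(\nu_j)\to c$.

For $\nu,\nu'\in A$ we have $\nu_j-\nu'_j\to\nu-\nu'$, so
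$$\psi(\nu)/\psi(\nu')=\lim\psi(\nu_j)/\psi(\nu_j')=1.$$
Thus $\psi$ is constant on $A$. Since $\nu_j\in A$, the constant is $c$. ∎

**Proof of the Theorem in case 3.** Such a body does not tile, so we seek a contradiction. Take $\Lambda\in X_0$. The sets $K+t_\lambda$ cover almost all of $\mathbb R^d$, so two distinct ones overlap. Thus $t_*=t_\mu-t_\lambda\in\operatorname{int}(K-K)\setminus\{0\}$ for some $\lambda,\mu\in\Lambda$.

Write $F(n)=\{x(n)\}$ and $\tau(n)=x(n)-x(-n)$. Then $t_*=s\tau(n)$ for some $n$ and some $0<s<1$. By strict convexity,
$$x(n)\in\operatorname{int}(K+t_*),\qquad x(-n)+t_*\in\operatorname{int}K.$$
These conditions are open in $n$. Strict convexity also implies that $\partial K$ and $\partial K+t_*$ meet transversally, in a compact $(d-2)$-manifold $Z$. By Sard's theorem we can perturb $n$ so that the curvature at $x(\pm n)$ is positive and $x\mapsto n\cdot x$ is a Morse function on $Z$.

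Stationary phase now gives, uniformly for $t$ near $t_*$ and $\omega=\xi/|\xi|$ near $n$,
$$V(t,\xi)=|\xi|^{-\frac{d+1}2}\Big(b_+(\omega)e(-h(\xi))+b_-(\omega)e(h(-\xi)-t\cdot\xi)+O(|\xi|^{-1/2})\Big),$$
with $b_\pm$ continuous and nonzero. To see this, apply the divergence theorem to $P_t$. The only critical points on its two smooth boundary pieces are $x(\omega)$ and $x(-\omega)+t$, and they give the main terms. Near the common boundary of the pieces, integration by parts leaves integrals over that boundary with a Morse phase and a factor $O(|\xi|^{-2})$. These contribute $O(|\xi|^{-2-(d-2)/2})$.

Put $H(\xi)=h(\xi)+h(-\xi)$, so that $\nabla H=\tau$. Given $\omega$ near $n$, use (R1) to choose $\zeta_j\to\infty$ such that $\zeta_j/|\zeta_j|\to\omega$, $\Lambda+(0,\zeta_j)\to\Lambda$, and $e(H(\zeta_j))$ converges. For bounded $\eta$,
$$H(\zeta_j+\eta)=H(\zeta_j)+\eta\cdot\tau(\omega)+o(1).$$
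So $(\tau(\omega),U\times\mathbb R^d)$ is admissible, where $U$ is a fixed neighbourhood of $t_*$.

Take a companion $\mu'$ of $\mu$ with $t_{\mu'}-t_\lambda\in U$. By Lemma 1, $(\xi_\mu-\xi_{\mu'})\cdot\tau(\omega)$ is constant for $\omega$ near $n$. By positive curvature, the differential of $\tau$ at $\omega$ has range $\omega^\perp$. So the nonzero vector $\xi_\mu-\xi_{\mu'}$ is parallel to every $\omega$ near $n$, which is impossible. ∎

## 3. In the plane, $K$ is a polygon

Let $d=2$ and suppose that $K$ is not a polygon. We derive a contradiction, which reduces case 2 to case 1.

Call a unit vector *extreme* if it is not interior to the normal cone at a corner of $K$. A boundary point has at most two extreme normals.

For $t\ne0$, concavity of chord lengths shows that $\partial K\cap(\partial K+t)$ is a finite union of points and segments. The segments are parallel to $t$ if $t$ is small. Consequently,
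$$\text{for }t\neq0,\text{ only finitely many extreme }n\text{ satisfy }F(n)\cap(\partial K+t)\ne\emptyset.\tag{1}$$

For a unit vector $n$, let $x_\pm$ be the midpoints of $F(\pm n)$ and $v_\pm$ their edge vectors (zero for a point). Put $\tau_n=x_+-x_-$ and
$$\mathcal O_n=\{(t,\eta):F(n)\subset\operatorname{int}(K+t),\ \ (F(-n)+t)\cap\partial K=\emptyset,\ \ |\eta\cdot v_\pm|<1\}.$$
The middle condition is omitted if $-n$ is not extreme. Let $\ell_\pm(s)$ be the length of the chord perpendicular to $n$ at distance $s$ from $F(\pm n)$.

The next lemma adapts [IKT, Lemmas 2.3, 3.3 and 3.4].

**Lemma 2.** *The pair $(\tau_n,\mathcal O_n)$ is admissible for $\Lambda\in X_0$ in each of the following cases.*

*(E) $F(n)$ is an edge, and $\Lambda+(0,R_jn)\to\Lambda$ for some $R_j\to\infty$.*

*(P) $F(\pm n)$ are points, $\ell_+(s)/s\to\infty$ as $s\to0$, and $\ell_+(\delta_j)\ge\ell_-(\delta_j)$ for some $\delta_j\downarrow0$.*

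*Proof.* Choose coordinates with $n=(0,1)$. By Green's theorem, $\xi_2V(t,\xi)$ is a constant multiple of
$$I(t,\xi)=\oint_{\partial P_t}e(-\xi\cdot y)\,dy_1.$$
On $\mathcal O_n$ we have $t\cdot n>0$, and $\partial P_t$ consists of two arcs. One lies on $\partial K$, contains a neighbourhood of $F(n)$, and avoids $F(-n)$. The other lies on $\partial K+t$ and avoids $F(n)+t$. If $-n$ is extreme, the second arc either contains a neighbourhood of $F(-n)+t$, in which case put $\iota=1$, or avoids it, in which case put $\iota=0$. If $-n$ is not extreme, put $\iota=0$.

We will find $\zeta_j\to\infty$ with $\Lambda+(0,\zeta_j)\to\Lambda$ and $\zeta_j\cdot v_\pm=0$, and numbers $L_j>0$, such that
$$\frac{I(t,\zeta_j+\eta)}{L_j}=\alpha_+s_+(\eta)e(-\eta\cdot x_+)+\iota\,\alpha_-s_-(\eta)e\big(-\eta\cdot x_--t\cdot(\zeta_j+\eta)\big)+o(1)\tag{2}$$
locally uniformly on $\mathcal O_n$. Here $\alpha_+\ne0$ and $s_\pm(\eta)=\sin(\pi\eta\cdot v_\pm)/(\pi\eta\cdot v_\pm)>0$.

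This proves admissibility. A sequence of zeros as in the definition forces $\iota\alpha_-\neq0$, and then $\beta$ is the phase of $-\alpha_+/\alpha_-$.

On an arc whose tangents stay away from the horizontal, $dy_1/dy_2$ is bounded and monotone. Such an arc contributes $O(1/R)$ to $I(t,Rn+\eta)$ for bounded $\eta$.

*Case (E).* Outside $F(n)$ and $F(-n)+t$, the boundary consists of such arcs and arbitrarily short ones. Integrating over these two faces gives (2), with $\zeta_j=R_jn$ and $L_j=1$, along a subsequence on which $e(R_jh(\pm n))$ converge.

*Case (P).* Put $\delta=\delta_j$ and $L_j=\ell_+(\delta)$, so $\delta=o(L_j)$. Choose $s_0$ such that $\ell_\pm$ increase on $[0,s_0]$.

Near $x_\pm$, the boundary consists of two graphs $y_1=b(s)$ over the depth $s$, with $b'$ monotone and $|b'|\le\ell_\pm'+C$. Let $R\asymp1/\delta$. Split the integral at $s=\delta$, and use the second mean value theorem and $\delta\ell_\pm'(\delta)\le\ell_\pm(\delta)$. This gives
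$$\Big|\int_{\text{arc}}e(-Rn\cdot y)\,dy_1\Big|\le CL_j\quad\text{for every arc of }\partial K.\tag{3}$$

For a lower bound, consider $J(R)=\int_0^{s_0}e(Rs)\ell_+'(s)\,ds$. Up to a phase, this is the integral over the arc of depth at most $s_0$ around $x_+$. Write $\ell_+'\mathbf 1_{(0,s_0)}=\int\mathbf 1_{(0,u)}\,d\pi_0(u)$ with $\pi_0\ge0$. Then $L_j=p+p'$, where
$$p=\int_{u<\delta}u\,d\pi_0,\qquad p'=\delta\,\pi_0([\delta,\infty)).$$
The average over $R\in[1/\delta,2/\delta]$ of
$$\operatorname{Im}J(R)=\frac1{2\pi R}\int(1-\cos2\pi Ru)\,d\pi_0(u)$$
is at least $cp'$. Also $\operatorname{Re}J(1/(4\delta))\ge\frac2\pi(p-p')$. Hence $|J(R_j)|\ge cL_j$ for some $R_j\asymp1/\delta_j$.

On an arc of length $\varepsilon$ around $x_\pm$, replacing $e(-\eta\cdot y)$ by $e(-\eta\cdot x_\pm)$ costs $O(\varepsilon L_j)$, by (3) and integration by parts. The remaining arcs contribute $O_\varepsilon(\delta)=o(L_j)$. So along a subsequence, (2) holds with $R_jn$ in place of $\zeta_j$, and $\alpha_+\neq0$.

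By local uniformity, the error is still $o(1)$ when $\eta$ is replaced by $\eta+\eta_j$, provided $|\eta_j|$ grows slowly enough. By (R1) we can choose such $\eta_j$ with $\Lambda+(0,R_jn+\eta_j)\to\Lambda$. Put $\zeta_j=R_jn+\eta_j$, and absorb subsequential limits of $e(-\eta_j\cdot x_\pm)$ into $\alpha_\pm$. ∎

If $K$ has infinitely many edges, (R2) gives a $\Lambda$ for which (E) holds for infinitely many $n$. Otherwise $\partial K$ has an arc containing no segment. Its points of differentiability give infinitely many $n$ such that $n$ or $-n$ satisfies (P).

In both cases the resulting normals are extreme. Passing to a subsequence, we obtain $\Lambda\in X_0$ and distinct $n_k$ such that:

- $(\tau_{n_k},\mathcal O_{n_k})$ is admissible;
- the faces $F_k=F(n_k)$ are pairwise disjoint and converge to a point $y$;
- the lengths of $F(\pm n_k)$ tend to zero.

Let $T$ be the closure of $\{t_\mu:\mu\in\Lambda\}$.

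**Lemma 3.** *There is a locally finite positive measure $\nu$ on $T$, without atoms, such that $\nu(x-K)\ge|K|$ for every $x$.*

*Proof.* Let $\varphi_\delta$ be a bump of $L^2$-norm one supported in $|x|\le\delta$. For $t_\mu$ in a bounded set, boundedly many $\xi_\mu$ lie in any unit square. So the Plancherel–Pólya inequality $\sum|\hat u(\xi_\mu)|^2\le C\|u\|_2^2$ holds over these $\mu$, for $u$ supported in the unit disc. Let $\nu$ be a vague limit point, as $\delta\to0$, of the measures with mass $|\hat\varphi_\delta(\xi_\mu)|^2$ at $t_\mu$.

By Plancherel's theorem, the squared $L^2(dx)$-distance between
$$\mathcal C[\varphi_\delta(\cdot-x)](\mu)\quad\text{and}\quad e(-\xi_\mu\cdot x)\hat\varphi_\delta(\xi_\mu)\chi_K(x-t_\mu)$$
equals $\int|\hat\varphi_\delta(\xi_\mu-\eta)-\hat\varphi_\delta(\xi_\mu)|^2|\widehat{\chi_K}(\eta)|^2d\eta$. Its sum over bounded $t_\mu$ is at most $C\int\min(1,\delta|\eta|)^2|\widehat{\chi_K}(\eta)|^2d\eta$, which tends to $0$. Parseval's identity for $\varphi_\delta(\cdot-x)$ therefore gives $\nu(x-K)=|K|$ for almost every $x$. Upper semicontinuity gives the stated inequality everywhere.

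Suppose $\nu$ has an atom. After translating, it is at $0$. Approaching $x\in F_k$ from inside and from outside $K$ gives
$$\nu(x-\operatorname{int}K)+\nu(\{0\})\le|K|\le\nu((x-K)\setminus\{0\}).$$
Thus $\nu(\{0\})\le\nu((x-\partial K)\setminus\{0\})$. By (1) and dominated convergence, the right side tends to $0$ as $k\to\infty$. This is a contradiction. ∎

**Lemma 4.** *There are $\lambda,\mu,\mu'\in\Lambda$ with $\xi_\mu\ne\xi_{\mu'}$ such that, for infinitely many $k$, the set $F_k+t_\lambda$ lies in the interiors of both $K+t_\mu$ and $K+t_{\mu'}$.*

*Proof.* If $y+t_\lambda\in\operatorname{int}(K+t_\mu)$ for some $\lambda,\mu$, take for $\mu'$ a close companion of $\mu$.

Otherwise, Lemma 3 gives $\nu(y+t_0-\partial K)\ge|K|$ for all $t_0\in T$. For three nearby non-collinear values of $t_0$, these curves have finite, hence $\nu$-null, common intersection. So a subset of $T$ in a small disc with no three points collinear has bounded size. Taking a maximal such subset shows that every bounded part of $T$ lies in finitely many lines.

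Fix $\lambda$, and translate so that $t_\lambda=0$. By (1) and Lemma 3,
$$\nu\{t:F_k\subset\operatorname{int}(K+t)\}\ge|K|-o(1).$$
So the set $Z$ of $t\in T$ with $F_k\subset\operatorname{int}(K+t)$ for infinitely many $k$ has positive measure. It is contained in $y-\partial K$.

One of our finitely many lines, say $D$, meets $Z$ in an uncountable set. Then $D\cap(y-\partial K)$ is a segment. Choose $t\in Z$ in its relative interior and on none of the other lines.

The point $y$ is in the relative interior of an edge of $K+t$ parallel to $D$. Every $t'\in T$ close to $t$ lies on $D$, so $K+t'$ agrees with $K+t$ near $y$. Take $\mu$ with $t_\mu$ close to $t$, and a close companion $\mu'$. ∎

By Lemma 4 and (1), both $\mu-\lambda$ and $\mu'-\lambda$ lie in $\mathcal O_{n_k}$ for infinitely many $k$. For these $k$, Lemma 1 puts the bounded numbers $(\xi_\mu-\xi_{\mu'})\cdot\tau_{n_k}$ in a single coset of $\mathbb Z$. So infinitely many $\tau_{n_k}$ lie on one line.

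These are boundary points of $K-K$ with distinct normals $n_k$, so two of them coincide. But $\tau_{n_k}=\tau_{n_l}$ implies that the midpoint of $F_k$ lies in $F_l$. This contradicts disjointness. Hence $K$ is a polygon.

## 4. Polytopes

Let $K$ now be a polytope. We verify the Venkov–McMullen conditions.

### 4.1 The autocorrelation measure

Choose a translation-invariant probability measure on $X$. Let $\varrho>0$ be the mean number of points per unit volume. By invariance, there is a positive measure $\gamma$ on $\mathbb R^{2d}$ such that
$$\gamma(A)=\frac1{\varrho|U|}\,\mathbb E\sum_{\lambda\in\Lambda\cap U}\#\big((\Lambda-\lambda)\cap A\big)$$
for every ball $U$.

The measure $\gamma$ is uniformly bounded on unit cubes, and $\gamma(\{0\})=1$. Interchanging the two points of a pair shows that $\gamma$ is invariant under $z\mapsto-z$. Moreover, $V=0$ on $\operatorname{supp}\gamma\setminus\{0\}$. Since each $\Lambda-\lambda$ is a basis set,
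$$\int\mathcal Cf\,\overline{\mathcal Cf'}\,d\gamma=|K|\langle f,f'\rangle.\tag{4}$$

**Lemma 5 (first moment).** *For every $x\in\mathbb R^d$,* $\displaystyle\int t\,|\mathcal C\chi_{K+x}|^2\,d\gamma=|K|^2x$.

*Proof.* Let $f=\chi_{K+x}$. For real $\phi$, a change of variables gives
$$W_\phi(t,\xi):=\int f(y)\phi(y-t)e(-\xi\cdot y)\,dy=e(-\xi\cdot(t+x))\,\overline{\mathcal C[\phi(\cdot+x)](-t,-\xi)}.$$
We have $\mathcal Cf=W_{\chi_K}$ and $t_i\,\mathcal Cf=\mathcal C(y_if)-W_{y_i\chi_K}$. Pair the last identity with $\mathcal Cf$. By (4) and the symmetry of $\gamma$, the result is
$$|K|\int_{K+x}y_i\,dy-|K|\int_Ky_i\,dy=|K|^2x_i.\qquad∎$$

In the next two lemmas, $N\subset\mathbb R^d$ is a subspace of dimension $k\ge1$, and $L=N^\perp$.

**Lemma 6 (recurrence).** *Let $O$ be a bounded open neighbourhood of $z\in\operatorname{supp}\gamma$. Let $B\subset N$ be an open ball, $Y\subset\mathbb R^d$ a finite set, and $\varepsilon>0$. Put*
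$$D_R=\{\zeta\in RB:|e(\zeta\cdot y)-1|<\varepsilon\text{ for all }y\in Y\}.$$
*Then $\liminf_{R\to\infty}R^{-k}\gamma(O+\{0\}\times D_R)>0$.*

*Proof.* Choose a ball $U$ with $z+U-U\subset O$. The event $E_0$ that $\Lambda$ meets both $U$ and $U+z$ has positive probability.

Let $N$ act on $X\times\mathbb T^Y$ by frequency shifts and the rotations $(\zeta\cdot y)_{y\in Y}$. Let $E$ be the product of $E_0$ with a sufficiently small ball in the torus. By the mean ergodic theorem, the average of $\mathbb P(E\cap\zeta E)$ over $\zeta\in RB$ has a limit at least $\mathbb P(E)^2$.

On $RB$ this probability vanishes off $D_R$, and it is at most $C\gamma(O+(0,\zeta))$. Integrate in $\zeta$. ∎

**Lemma 7.** *For all $M>0$, $n\in\mathbb R^d$ and $c\in\mathbb R$,*
$$\lim_{\eta\to0}\limsup_{R\to\infty}R^{-k}\gamma\{|t|\le M,\ |\xi_L|\le M,\ |\xi_N|\le R,\ 0<|t\cdot n-c|<\eta\}=0.$$

*Proof.* Fix a sufficiently large ball $B\subset\mathbb R^{2d}$ about $0$. Define measures on $\mathbb R$ by
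$$m_R^\Lambda(I)=R^{-k}\int_{\zeta\in N,\,|\zeta|\le R}\#\{\mu\in(\Lambda-(0,\zeta))\cap B:\ t_\mu\cdot n\in I\}\,d\zeta.$$
Their masses are uniformly bounded.

On an ergodic component of the $N$-action, let $m$ be their common expectation. The pointwise ergodic theorem gives $m_R^\Lambda(I)\to m(I)$ almost surely for all intervals whose endpoints are rational or atoms of $m$. By approximation from inside and outside, the convergence holds almost surely for all intervals simultaneously.

The quantity in the lemma, before the limits, is at most
$$C\,\mathbb E\sum_{\lambda\in\Lambda,\ |\lambda|<1}m_R^\Lambda\{u:0<|u-t_\lambda\cdot n-c|<\eta\}.$$
Apply dominated convergence as $R\to\infty$, and again as $\eta\to0$. ∎

### 4.2 Traces on faces

For a polytope $Q$ with direction space $E$, let $\widehat Q$ be the Fourier transform of $(\dim E)$-dimensional measure on $Q$. The divergence theorem gives
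$$-2\pi i\,(u\cdot\xi)\,\widehat Q(\xi)=\sum_G(u\cdot n_G)\,\widehat G(\xi),\qquad u\in E,\tag{5}$$
where $G$ runs over the facets of $Q$ and $n_G\in E$ is the outer unit normal.

Induction on the dimension using (5) gives a uniform bound. Suppose $Q$ has bounded diameter and facet normals in a fixed finite set. Then
$$|\widehat Q(\xi)|\le\Psi(\xi_E),\tag{6}$$
where $\Psi$ is independent of $Q$. It is a sum of at most $C$ functions $C\prod_i(1+|\xi\cdot u_i|)^{-1}$, each with $(u_i)$ an orthonormal basis of $E$. The constant $C$ depends only on $d$, the diameter bound and the *number* of normals. In particular, $\Psi$ varies by a bounded factor on unit cubes, and $\int_{|\xi|>M}\Psi^2\le C'/M$.

Let $G$ be a facet or ridge of $K$, with direction space $L$. Put $N=L^\perp$ and $k=\dim N\in\{1,2\}$. A bar denotes projection on $N$, so $\bar G$ is a point.

The *chambers* of $N$ are the two open half-lines if $k=1$. If $k=2$, they are the open sectors cut out by the lines through $0$ parallel to the edges of $\bar K$. Define
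$$a_G(t,\xi)=\int_{G\cap(K+t)}e(-\xi\cdot x)\,d\mathcal H^{d-k}(x).$$
For a chamber $\sigma$ and any $s\in\sigma$, put
$$a_G^\sigma=a_G\cdot\mathbf 1[\bar G+\varepsilon s\in\bar K+\bar t\text{ for all small }\varepsilon>0].$$
This does not depend on the choice of $s$. Fix a unit cube $S\subset N$ centred at $0$, and put $\kappa_\delta(\xi)=\delta^{k/2}\widehat S(\delta\xi_N)$.

**Lemma 8.** *If the interior of $s+S$ lies in $\sigma$, then as $\delta\to0$,*
$$\delta^{-k/2}\,\mathcal C\chi_{G+\delta(s+S)}-e(-\delta\xi\cdot s)\,\kappa_\delta\,a_G^\sigma\longrightarrow0\quad\text{in }L^2(\gamma).$$

*Proof.* Both terms vanish for large $t$. Stretch the polytope $(G+\delta(s+S))\cap(K+t)$ by $1/\delta$ in the $N$-directions and apply (6). This bounds the first term by $\delta^{k/2}\Psi_\delta(\delta\xi_N+\xi_L)$, with constants independent of $\delta$ and $t$. The second term has a bound of the same form. So the region $|\delta\xi_N+\xi_L|>M$ contributes $O(1/M)$ to the squared norm.

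The remaining region has measure $O_M(\delta^{-k})$, and both terms are $O(\delta^{k/2})$ there. By Lemma 7 we may discard the sets
$$0<|t\cdot n-(\bar G\cdot n-h(n))|<\eta,$$
where $n$ runs over the facet normals of $\bar K$ and $\eta$ is small. The first term equals
$$\delta^{-k/2}\int_{\delta(s+S)}e(-\xi\cdot y)\,a_G(t-y,\xi)\,dy.$$
Off the discarded sets, for small $\delta$ and $y$ interior to $\delta(s+S)$, the condition $\bar G+y\in\bar K+\bar t$ is exactly the condition defining $a_G^\sigma$. The slices of a polytope parallel to $L$ vary continuously over its closed projection, in the Hausdorff metric and hence in measure. So $a_G(t-y,\xi)\to a^\sigma_G(t,\xi)$ uniformly there. ∎

Fix a positive generalized limit $\operatorname{LIM}_{\delta\to0}$ that is invariant under $\delta\mapsto c\delta$. For example, take an ultrafilter limit of Cesàro means in $\log(1/\delta)$. Define the positive linear functional
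$$\mathfrak M_N(\Phi)=\operatorname{LIM}\int\Phi\,\kappa_\delta^2\,d\gamma.$$
We use it for Borel functions $\Phi$ that vanish for large $t$ and satisfy $|\Phi|\le C\Psi(\xi_L)^2$. For these, the region $|\xi_L|>M$ contributes $O(1/M)$.

Let $G,G'$ be faces with the same direction space $L$. By Lemma 8 and (4),
$$\mathfrak M_N\big(a_G^\sigma\,\overline{a_{G'}^\sigma}\big)=\begin{cases}|K||G|,&G=G',\\0,&G\ne G'.\end{cases}\tag{7}$$
By Lemma 6,
$$\mathfrak M_N(\mathbf 1_{O+\{0\}\times N})>0\quad\text{for every bounded open }O\text{ meeting }\operatorname{supp}\gamma.\tag{8}$$

### 4.3 Facet traces vanish

**Proposition 9.** *$K$ is centrally symmetric. For each facet $F(n)$,*
$$a_{F(n)}(t,\xi)=0\quad\text{whenever }(t,\xi)\in\operatorname{supp}\gamma\text{ and }0<t\cdot n<w(n).\tag{9}$$

*Proof.* Let $n$ range over the unit facet normals and their negatives. If $F(n)$ is not a facet, set its area and its traces equal to zero.

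Let $a_n^+$ and $a_n^-$ be the traces $a^\sigma_{F(n)}$ for the chambers containing $n$ and $-n$ respectively. They vanish outside $0<t\cdot n\le w(n)$ and $0\le t\cdot n<w(n)$ respectively, and they agree on the open strip. Write $\mathfrak M_n=\mathfrak M_{\mathbb Rn}$.

Take $v$ with $v\cdot n\ne0$ for all $n$. Put $f_\varepsilon=\chi_{K+\varepsilon v}-\chi_K$ and $\delta_n=\varepsilon\,v\cdot n$. Since $tV=0$ on $\operatorname{supp}\gamma$, Lemma 5 gives
$$\int t\,|\mathcal Cf_\varepsilon|^2d\gamma=\varepsilon|K|^2v.$$
Outside an $O(\varepsilon)$-neighbourhood of the ridges, and hence up to an $L^2$-error $O(\varepsilon)$,
$$f_\varepsilon=\sum_{v\cdot n>0}\big(\chi_{F(n)+[0,\delta_n]n}-\chi_{F(-n)+[0,\delta_n]n}\big).$$
So by (4) and Lemma 8,
$$\varepsilon^{-1/2}\mathcal Cf_\varepsilon=\sum_{v\cdot n>0}(v\cdot n)^{1/2}e(-\delta_n\xi\cdot n/2)\,\kappa_{\delta_n}\,(a_n^+-a_{-n}^-)+o(1)\quad\text{in }L^2(\gamma).$$

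The summands are asymptotically orthogonal. Indeed, up to an error $O(M^{-1/2})$, each lives in the tube $|\xi_{n^\perp}|\le M$. Two such tubes have bounded intersection, and the summands are uniformly $O(\varepsilon^{1/2})$. Applying LIM, we get
$$|K|^2v=\sum_n(v\cdot n)_+\,c_n,\qquad c_n=\mathfrak M_n\big(t\,|a_n^+-a_{-n}^-|^2\big).$$
Take the inner product with $v$ and average over the unit sphere. The average of $(v\cdot n)_+v$ is $n/(2d)$, so
$$2d|K|^2=\sum_nn\cdot c_n.$$

Define
$$\theta_n=\mathfrak M_n(\mathbf 1_{t\cdot n=w(n)}|a_{F(n)}|^2),\qquad \alpha_n=\mathfrak M_n(\mathbf 1_{0<t\cdot n<w(n)}|a_{F(n)}|^2).$$
Let $\beta_n$ be defined like $\alpha_n$, with an extra factor $t\cdot n$. Then
$$n\cdot c_n=w(n)\theta_n+\beta_n-\beta_{-n}.$$
When $t\cdot n=w(n)$, the trace $a_{F(n)}$ is the transform of $F(n)\cap(F(-n)+t)$. So the symmetry of $\gamma$ gives $\theta_n=\theta_{-n}$. By (7), $\theta_n+\alpha_n=|K||F(n)|$.

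Sum over $n$. The $\beta_n$ cancel, and $\sum h(n)|F(n)|=d|K|$. We obtain
$$d|K|^2=\sum_nh(n)\theta_n=d|K|^2-\sum_nh(n)\alpha_n.$$
Since $h(n)>0$, every $\alpha_n$ is zero. Hence $|F(n)|=|F(-n)|$ for all $n$, and $K$ is centrally symmetric by Minkowski's uniqueness theorem.

Finally, $|a_{F(n)}|$ is continuous on the open strip and invariant under $\xi\mapsto\xi+sn$. If (9) failed, (8) would give $\alpha_n>0$. ∎

### 4.4 The facets are symmetric

Translate $K$ so that $K=-K$. This changes neither $X$ nor $\gamma$. Fix a ridge, with direction space $L$, and let $N=L^\perp$.

List the vertices of the symmetric polygon $\bar K$ counterclockwise as $r_1,\dots,r_{2m}$, with indices modulo $2m$. The $j$-th edge is $[r_j,r_{j+1}]$. It has vector $v_j=r_{j+1}-r_j$, unit direction $u_j$ and outer normal $n_j$.

Let $R_j$ and $F_j$ be the faces of $K$ over $r_j$ and over the $j$-th edge. Let $\rho_j=\mathcal H^{d-2}(R_j)$, so that $\rho_{j+m}=\rho_j$. If $F_j$ is not a facet, then $\rho_j=\rho_{j+1}=0$.

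Let $\mathcal E$ be the finite set of $(d-2)$-dimensional spaces $n^\perp\cap n'^\perp$ other than $L$, where $n,n'$ are facet normals of $K$. Put
$$\Delta(\xi)=\sum_{E\in\mathcal E}(1+|\xi_E|)^{-1}.$$
Suppose $Q=F_j\cap(K+t)$ has dimension $d-1$. Let $Q^\pm$ be its faces in the directions $\pm u_j$, carrying $(d-2)$-dimensional measure. By (5) and (6), we have the two-term relation
$$-2\pi i(u_j\cdot\xi)\widehat Q(\xi)=\widehat{Q^+}(\xi)-\widehat{Q^-}(\xi)+O(\Delta(\xi)).\tag{10}$$

**Proposition 10.** *All the $\rho_j$ are equal. Consequently every facet of $K$ is centrally symmetric.*

*Proof.* This is trivial for $d=2$. Let $d\geq3$, and suppose the $\rho_j$ are not all equal. The rational function
$$\Phi(\zeta)=\sum_{j=1}^{2m}\frac{\rho_{j+1}-\rho_j}{u_j\cdot\zeta}\,n_j,\qquad\zeta\in N,$$
is then nonzero, because the terms $j$ and $j+m$ coincide and the other terms have different poles. Choose a unit vector $\zeta\in N$ such that $\Phi(\zeta)$, all $u_j\cdot\zeta$, and all $\zeta_E$ with $E\in\mathcal E$ are nonzero.

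Lemma 6 at $z=0$ gives a sequence of points $(t,\xi)\in\operatorname{supp}\gamma$ along which
$$t\to0,\quad\xi_L\to0,\quad|\xi|\to\infty,\quad\xi/|\xi|\to\zeta,\quad e(\xi\cdot r_j)\to1\ \text{ for all }j.$$
Along it, $\Delta(\xi)\to0$. Pass to a subsequence on which the signs of all $t\cdot n_j$ are constant.

If $F_j$ is a facet and $t\cdot n_j\ge0$, then $Q_j=F_j\cap(K+t)$ converges to $F_j$. Its normals lie in a fixed finite set, so the volumes of $Q_j^+$ and $Q_j^-$ converge to $\rho_{j+1}$ and $\rho_j$.

*Suppose $\bar t\ne0$.* For each $j$ with $t\cdot n_j>0$, (9) and (10) give $\rho_j=\rho_{j+1}$. This covers at least $m-1$ of the $m$ residues modulo $m$. So all $\rho_j$ are equal, a contradiction.

*Suppose $\bar t=0$.* The facets of $P_t$ parallel to $L$ are the $Q_j$. Since $e(\xi\cdot r_j)\to1$, we have $\widehat{Q_j^+}(\xi)\to\rho_{j+1}$ and $\widehat{Q_j^-}(\xi)\to\rho_j$.

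Every other facet $G$ of $P_t$ has all its facet directions in $\mathcal E$. So $\widehat G(\xi)=o(1/|\xi|)$, by (5) and (6). Since $V(t,\xi)=0$, (5) gives $\sum_Gn_G\widehat G(\xi)=0$, summed over all facets of $P_t$. Multiply by $|\xi|$ and use (10). In the limit $\Phi(\zeta)=0$, again a contradiction.

The ridge was arbitrary. So within each facet of $K$, opposite faces of dimension $d-2$ have equal volume. Minkowski's theorem now shows that each facet is centrally symmetric. ∎

### 4.5 The belt condition

**Proposition 11.** $m\le3$.

*Proof.* Suppose $m\ge4$. Let $\rho>0$ be the common value of the $\rho_j$. Write $a_j=a_{R_j}$ and $\mathfrak M=\mathfrak M_N$.

Let $\sigma_j$ be the chamber between $v_j$ and $v_{j+1}$. The tangent cone of $\bar K$ at $r_j$ comprises $\sigma_j,\dots,\sigma_{j+m-2}$. At an interior point of the $j$-th edge it comprises $\sigma_j,\dots,\sigma_{j+m-1}$. Put
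$$A_j=\{t:\ 0<t\cdot n_j<w(n_j),\ \ [r_j,r_{j+1}]\subset\bar K+\bar t\}.$$

**Step 1: $\mathfrak M(\mathbf 1_{A_j}|a_j|^2)=\mathfrak M(\mathbf 1_{A_j}|a_{j+1}|^2)=0$.**

Let $t\in A_j$. The inequalities defining $K+t$ whose normals lie in $N$ hold on all of $F_j$. So any facet of $Q=F_j\cap(K+t)$ parallel to $L$ lies in $R_j$ or $R_{j+1}$. By (9) and (10),
$$|a_j-a_{j+1}|\le C\Delta(\xi)\quad\text{for }(t,\xi)\in\operatorname{supp}\gamma,\ t\in A_j.$$
(If $\dim Q<d-1$, both traces vanish, by continuity of slices.)

No $E\in\mathcal E$ is orthogonal to $N$, so $\Delta$ has $\mathfrak M$-mean zero on $\{|t|,|\xi_L|\le M\}$. Letting $M\to\infty$ gives
$$\mathfrak M(\mathbf 1_{A_j}|a_j-a_{j+1}|^2)=0.\tag{11}$$

Let $\sigma$ be $\sigma_j$ or $\sigma_{j+m-1}$, and let $s\in\sigma$. Let $D_\sigma$ be the set of $t$ such that both $r_j+\varepsilon s$ and $r_{j+1}+\varepsilon s$ lie in $\bar K+\bar t$ for all small $\varepsilon>0$.

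Then $D_\sigma\subset A_j$. Indeed, $t\cdot n_j=w(n_j)$ is impossible on $D_\sigma$ because $s\cdot n_j<0$. And $t\cdot n_j=0$ would force $\bar t=0$, whereas $\sigma$ lies in only one of the tangent cones at $r_j$ and $r_{j+1}$.

By (7), $\mathfrak M(\mathbf 1_{D_\sigma}a_j\overline{a_{j+1}})=0$. Together with (11), this gives
$$\mathfrak M\big(\mathbf 1_{D_\sigma}(|a_j|^2+|a_{j+1}|^2)\big)=0.$$

It remains to see that the two sets $D_\sigma$ cover $A_j$. Since $\bar K$ is not a parallelogram, its chords parallel to $v_j$ through the interior are strictly longer than $v_j$. So for $t\in A_j$, at least one of $r_j,r_{j+1}$ is interior to $\bar K+\bar t$. If $r_{j+1}$ is, then $v_j$ is interior to the tangent cone of $\bar K+\bar t$ at $r_j$, and $t\in D_{\sigma_j}$. If $r_j$ is, then likewise $t\in D_{\sigma_{j+m-1}}$.

**Step 2: $b:=\mathfrak M(\mathbf 1_{\bar t=0}|a_1|^2)>0$.**

By (8), the set $U=\{|t|<\varepsilon,\ |\xi_L|<\varepsilon\}$ has positive mean. Take $\varepsilon$ small. By continuity of slices, $|a_j|\ge\rho/2$ on $U$ whenever $r_j\in\bar K+\bar t$.

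If $\bar t\ne0$, then since $m\ge3$ there is a $j$ with $t\cdot n_{j\pm1}\ge0$ and $t\cdot n_j>0$. For small $t$ this implies $t\in A_j$. By Step 1, $U\cap\{\bar t\ne0\}$ has mean zero. So $U\cap\{\bar t=0\}$ has positive mean, and $b>0$.

**Step 3: counting around $r_1$.**

Put $p=r_1-\bar t$. Then $a_1^\sigma=a_1$ if $p\in\bar K$ and the tangent cone of $\bar K$ at $p$ contains $\sigma$. Otherwise $a_1^\sigma=0$. By (7), $\mathfrak M(|a_1^\sigma|^2)$ is the same for every chamber. We split this mean according to the position of $p$.

*Interior points* contribute the same amount to every chamber.

*The point $p=r_1$* contributes $b$ to each of $\sigma_1,\dots,\sigma_{m-1}$, and nothing to the other chambers.

*The open boundary arc from $r_1$ to $r_m$* contributes nothing. On it, $p\in r_1+\sum_{i=1}^{m-1}[0,1]v_i$. Since $\bar K=r_1+\sum_{i=1}^m[0,1]v_i$, we get $r_0-\bar t=p+v_m\in\bar K$. Also $p$ lies on neither edge $0$ nor edge $m$, so $0<t\cdot n_0<w(n_0)$. Thus $t\in A_0$, and Step 1 applies.

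*The open boundary arc from $r_{m+2}$ to $r_1$* contributes nothing, by the same argument with $A_1$.

*The closed edges $m$ and $m+1$* remain. Let $W(\sigma)$ be their contribution. The chambers in their tangent cones are:

| position of $p$ | chambers |
|---|---|
| $r_m$ | $\sigma_m,\dots,\sigma_{2m-2}$ |
| interior of edge $m$ | $\sigma_m,\dots,\sigma_{2m-1}$ |
| $r_{m+1}$ | $\sigma_{m+1},\dots,\sigma_{2m-1}$ |
| interior of edge $m+1$ | $\sigma_{m+1},\dots,\sigma_{2m}$ |
| $r_{m+2}$ | $\sigma_{m+2},\dots,\sigma_{2m}$ |

None of these cones contains $\sigma_1$. Comparing the other chambers with $\sigma_1$ gives
$$W(\sigma_m)=W(\sigma_{m+2})=W(\sigma_{2m})=b.$$
Since $m\ge4$, every cone in the table contains $\sigma_{m+2}$. None contains both $\sigma_m$ and $\sigma_{2m}$. Therefore
$$b=W(\sigma_{m+2})\ge W(\sigma_m)+W(\sigma_{2m})=2b,$$
which contradicts Step 2. ∎

Propositions 9, 10 and 11 are the Venkov–McMullen conditions, so $K$ tiles. This proves case 1. Case 2 follows from case 1 and Section 3, and case 3 was proved in Section 2. The Theorem is proved. ∎

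## References

[AAK] E. Agora, J. Antezana, M. N. Kolountzakis, *Tiling functions and Gabor orthonormal basis*, Appl. Comput. Harmon. Anal. 48 (2020), 96–122.

[CL] R. Chung, C.-K. Lai, *Non-symmetric convex polytopes and Gabor orthonormal bases*, Proc. Amer. Math. Soc. 146 (2018), 5147–5155.

[GL] R. Greenfeld, N. Lev, *Fuglede's spectral set conjecture for convex polytopes*, Anal. PDE 10 (2017), 1497–1538.

[GLW] J.-P. Gabardo, C.-K. Lai, Y. Wang, *Gabor orthonormal bases generated by the unit cubes*, J. Funct. Anal. 269 (2015).

[IKT] A. Iosevich, N. Katz, T. Tao, *Fuglede conjecture holds for convex planar domains*, arXiv preprint (2001); published in Math. Res. Lett. 10 (2003).

[IM] A. Iosevich, A. Mayeli, *Gabor orthogonal bases and convexity*, Discrete Analysis 2018:19.

[LaM] C.-K. Lai, A. Mayeli, *Non-separable lattices, Gabor orthonormal bases and tilings*, arXiv:1711.10560.

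[LeM] N. Lev, M. Matolcsi, *The Fuglede conjecture for convex domains is true in all dimensions*, Acta Math. 228 (2022), 385–420.

[Li] L. Liehr, *Compactly supported Gabor orthonormal bases*, arXiv:2605.29984.

[LW] Y. Liu, Y. Wang, *The uniformity of non-uniform Gabor bases*, Adv. Comput. Math. 18 (2003), 345–355.

[M] P. McMullen, *Convex bodies which tile space by translation*, Mathematika 27 (1980), 113–121.

[V] B. A. Venkov, *On a class of Euclidean polyhedra*, Vestnik Leningrad. Univ. 9 (1954), 11–31.
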